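\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\var}{\mathsf{var}\,}

\begin{document}

\title{The finite basis problem for monoids of upper triangular
tropical matrices: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Put $\mathbf a=x_1\cdots x_n$ and $\mathbf b=x_n\cdots x_1$. Chen, Hu, Luo
and Sapir proved that a monoid is nonfinitely based if its variety contains
the bicyclic monoid and it satisfies $\mathbf{abaab}\approx\mathbf{abbab}$
for all $n$. We give a short, self-contained proof of this theorem by
counting the occurrences of one two-letter factor.

The same count shows that the monoid $U_m(\mathbb T)$ of $m\times m$ upper
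triangular tropical matrices is nonfinitely based for every $m\ge2$, and so
is every plactic monoid of finite rank at least two.
\end{abstract}

\section{Introduction}

Matrices over the tropical semiring $\mathbb T$ form monoids with a rich
equational theory. The first interesting case is the monoid $U_2(\mathbb T)$
of $2\times2$ upper triangular matrices. Izhakian and Margolis \cite{IM}
embedded the bicyclic monoid $\mathfrak B$ in $U_2(\mathbb T)$ and showed
that the identity
\[
(xy)(yx)(xy)(xy)(yx)\approx(xy)(yx)(yx)(xy)(yx),
\]
found by Adjan \cite{Adj} for $\mathfrak B$, holds in this larger monoid.
Identities for $U_m(\mathbb T)$ with $m$ arbitrary were constructed in
\cite{Izh,Okn,CKKMO}.

The finite basis problem for a semigroup asks whether finitely many of its
identities imply all the others. For $\mathfrak B$ the answer is negative,
by results of Shneerson \cite{Shn} and Pastijn \cite{Pas}. Chen, Hu, Luo and
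Sapir \cite{CHLS} considered the words
\begin{equation}\label{eq:words}
\mathbf u_n=\mathbf{abaab},\quad \mathbf v_n=\mathbf{abbab},\qquad
\text{where }\mathbf a=x_1\cdots x_n,\ \mathbf b=x_n\cdots x_1.
\end{equation}
Their main theorem says that a monoid $M$ is nonfinitely based whenever
$\mathfrak B\in\var M$ and $M$ satisfies $\mathbf u_n\approx\mathbf v_n$ for
all $n$. In particular, $U_2(\mathbb T)$ is nonfinitely based. Their proof
combines the isoterm method of O.~Sapir \cite{Sap} with a case analysis of
substitutions. It also needs the fact that $\mathfrak B$ has no nontrivial
identity of length less than ten, and Shleifer's computer classification
\cite{Shl} of its two-variable identities of length ten.

Daviaud, Johnson and Kambites \cite{DJK} later proved that $U_2(\mathbb T)$
and $\mathfrak B$ have the same identities. This reduces the case of
$U_2(\mathbb T)$ to Shneerson's theorem, but does not cover the other
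monoids $M$ above. Han, Zhang and Luo \cite{HZL} showed that
$U_3(\mathbb T)$ is nonfinitely based. The recent paper of Hu, Luo and
Volkov \cite[Table~1]{HLV} leaves $U_m(\mathbb T)$ open for $m\ge4$. Jiao
and Yue \cite{JY} treat the different problem in which matrix addition is
also part of the signature.

In this paper we reprove the theorem of \cite{CHLS} from two observations.
\begin{itemize}
\item Identities of $\mathfrak B$ turn a product of blocks $\mathbf a$,
$\mathbf b$ into another such product (Lemma~\ref{lem:blocks}).
\item In such a product, each of the factors $x_ix_{i+1}$ occurs as often as
the block $\mathbf a$. An application of a balanced identity in few
variables preserves the number of occurrences of at least one of these
factors, and so it preserves the number of blocks $\mathbf a$
(Theorem~\ref{thm:suff}).
\end{itemize}
Since $\mathbf u_n$ has three blocks $\mathbf a$ and $\mathbf v_n$ has two,
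the theorem follows (Theorem~\ref{thm:main}). The only outside facts used
are Birkhoff's description of derivations and the normal form in
$\mathfrak B$. No isoterms or lists of short identities are needed. As the
argument does not depend on the order of the blocks, it also applies to
$U_m(\mathbb T)$ for all $m\ge2$ (Corollary~\ref{cor:trop}).

Several ingredients come from earlier work. Following a property of words
along a derivation is the method of Perkins \cite{Per}. The words
\eqref{eq:words} are taken from \cite{CHLS}, where it is also observed that
a substitution in few variables must hide some two-letter factor inside the
image of a variable. Lemma~\ref{lem:height} is a weak form of the easy half
of the polyhedral descriptions of the identities of $\mathfrak B$ in
\cite{Pas,DJK,JT}. The iteration of Adjan's identity in
Section~\ref{sec:main} follows \cite{Okn,CKKMO}. What we add is the
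combination of the two observations above. Our account of \cite{Shn},
\cite{Pas} and \cite{HZL} rests on their descriptions in
\cite{CHLS,DJK,HLV}, and we have not compared their proofs with ours.

\section{Preliminaries}

We fix notation here; for general background see \cite{BS,How}.

\subsection{Tropical matrices}

The semiring $\mathbb T$ is the set $\mathbb R\cup\{-\infty\}$ with $\max$
as addition and $+$ as multiplication, and $\overline{\mathbb Z}$ is its
subsemiring $\mathbb Z\cup\{-\infty\}$. Matrices are thus multiplied by the
rule $(PQ)_{ij}=\max_k(P_{ik}+Q_{kj})$. We write $U_m(\mathbb T)$ and
$U_m(\overline{\mathbb Z})$ for the multiplicative monoids of $m\times m$
matrices over these semirings whose entries below the diagonal are
$-\infty$.

\subsection{Semigroup identities}

Words are elements of the free monoid $\mathcal X^*$ on a countably infinite
set $\mathcal X$ of variables, and $\mathcal X^+$ is the set of nonempty
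words. The set of variables of $\mathbf w$ is $\con(\mathbf w)$, and
$\occ(x,\mathbf w)$ counts the occurrences of $x$ in $\mathbf w$. A
\emph{factor} of $\mathbf w$ consists of consecutive letters. The prefixes
of $\mathbf w$ include the empty word and $\mathbf w$ itself. An identity
$\mathbf u\approx\mathbf v$ is \emph{balanced} if
$\occ(x,\mathbf u)=\occ(x,\mathbf v)$ for all $x$.

We write $\var S$ for the variety generated by a semigroup $S$. We say that
$S$ has \emph{infinite axiomatic rank} if it has no identity basis with a
bound on the number of variables per identity. Such a semigroup is
nonfinitely based.

By Birkhoff's completeness theorem (see \cite[Section II.14]{BS}), an
identity follows from a set $\Gamma$ of identities if and only if its two
sides are joined by a finite sequence of \emph{steps}
\begin{equation}\label{eq:step}
\mathbf p\,\theta(\mathbf u)\,\mathbf q\ \longrightarrow\
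\mathbf p\,\theta(\mathbf v)\,\mathbf q,
\end{equation}
where $\mathbf p,\mathbf q\in\mathcal X^*$, the map $\theta$ is an
endomorphism of $\mathcal X^+$, and $\mathbf u\approx\mathbf v$ or
$\mathbf v\approx\mathbf u$ lies in $\Gamma$.

\section{A counting condition under which a semigroup is nonfinitely based}

For $n\ge3$, let $L_n$ be the set of nonempty products of the \emph{blocks}
$\mathbf a=x_1\cdots x_n$ and $\mathbf b=x_n\cdots x_1$. For
$\mathbf w\in L_n$, let $\alpha(\mathbf w)$ be the number of blocks
$\mathbf a$ in $\mathbf w$.

\begin{thm}\label{thm:suff}
Let $S$ be a semigroup all of whose identities are balanced. Suppose that,
for infinitely many $n$,
\begin{itemize}
\item[(i)] if $\mathbf w\in L_n$ and $S\models\mathbf w\approx\mathbf w'$,
then $\mathbf w'\in L_n$;
\item[(ii)] $S\models\mathbf s\approx\mathbf t$ for some
$\mathbf s,\mathbf t\in L_n$ with $\alpha(\mathbf s)\ne\alpha(\mathbf t)$.
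\end{itemize}
Then $S$ has infinite axiomatic rank.
\end{thm}

\begin{proof}
Suppose that $S$ has a basis of identities in at most $k$ variables each.
Take $n\ge k+3$ for which (i) and (ii) hold, and derive $\mathbf t$ from
$\mathbf s$ using this basis. By (i), the whole derivation lies in $L_n$. We
obtain a contradiction by showing that each step \eqref{eq:step} preserves
$\alpha$.

The words $\mathbf p$ and $\theta(y)$, $y\in\con(\mathbf u)$, have at most
$k+1<n-1$ last letters between them. Choose $i\in\{1,\dots,n-1\}$ so that
$x_i$ is none of these letters, and let $N(\mathbf w)$ be the number of
occurrences of the factor $x_ix_{i+1}$ in a word $\mathbf w$. By the choice
of $i$, each occurrence of this factor in
$\mathbf p\,\theta(\mathbf u)\,\mathbf q$ lies inside $\mathbf p$, inside
$\mathbf q$, or inside the image of a single letter of $\mathbf u$. Hence
\[
N(\mathbf p\,\theta(\mathbf u)\,\mathbf q)
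=N(\mathbf p)+N(\mathbf q)+\sum_{y}\occ(y,\mathbf u)\,N(\theta(y)).
\]
Since $\mathbf u\approx\mathbf v$ is balanced, the same count gives the same
value for $N(\mathbf p\,\theta(\mathbf v)\,\mathbf q)$.

Finally, $N=\alpha$ on $L_n$. Indeed, $x_ix_{i+1}$ occurs once in
$\mathbf a$ and not in $\mathbf b$, and it cannot straddle two blocks,
because blocks begin and end with $x_1$ or $x_n$ and $n\ge3$.
\end{proof}

\section{Two properties of the identities of the bicyclic monoid}

The bicyclic monoid is $\mathfrak B=\langle A,B\mid AB=1\rangle$. Each of
its elements has a unique expression $B^iA^j$ with $i,j\ge0$
\cite[Section 1.6]{How}. For a homomorphism
$f\colon\mathcal X^*\to(\mathbb Z,+)$ put
\[
h_f(\mathbf w)=\max\{f(\mathbf p):\mathbf p\text{ is a prefix of }\mathbf w\}.
\]

\begin{lem}\label{lem:height}
If $\mathfrak B\models\mathbf w\approx\mathbf w'$, then
$f(\mathbf w)=f(\mathbf w')$ and $h_f(\mathbf w)=h_f(\mathbf w')$ for every
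$f$. In particular, $\mathbf w\approx\mathbf w'$ is balanced.
\end{lem}

\begin{proof}
Send a variable $x$ to $B^{f(x)}$ if $f(x)\ge0$, and to $A^{-f(x)}$
otherwise. By induction on length, every word $\mathbf z$ takes the value
\[
B^{h_f(\mathbf z)}A^{h_f(\mathbf z)-f(\mathbf z)}.
\]
Indeed, appending $x$ just subtracts $f(x)$ from the exponent of $A$ if
$f(\mathbf zx)\le h_f(\mathbf z)$, and otherwise it cancels all the $A$'s
and leaves $B^{f(\mathbf zx)}$. Now compare the exponents for $\mathbf w$
and $\mathbf w'$. For the last assertion take $f=\occ(x,\cdot)$.
\end{proof}

\begin{lem}\label{lem:blocks}
If $\mathbf w\in L_n$ and $\mathfrak B\models\mathbf w\approx\mathbf w'$,
then $\mathbf w'\in L_n$.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_{n-1}$ be the standard basis of $\mathbb Z^{n-1}$, put
$e_0=e_n=0$, and let $\|\cdot\|$ be the sum of the absolute values of the
coordinates. Define a homomorphism
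$\delta\colon\mathcal X^*\to\mathbb Z^{n-1}$ by $\delta(x_j)=e_j-e_{j-1}$
for $1\le j\le n$, sending all other variables to $0$. Then
\[
\delta(x_1\cdots x_k)=e_k,\qquad \delta(x_n\cdots x_{k+1})=-e_k,\qquad
\delta(\mathbf a)=\delta(\mathbf b)=0.
\]
So $\mathbf z=\mathbf w$ is a word in $x_1,\dots,x_n$ such that
\begin{equation}\label{eq:ball}
\delta(\mathbf z)=0\quad\text{and}\quad
\|\delta(\mathbf p)\|\le1\ \text{ for every prefix $\mathbf p$ of $\mathbf z$}.
\end{equation}
The inequalities in \eqref{eq:ball} say exactly that $h_f(\mathbf z)\le1$
for all the scalar products $f=\varepsilon\cdot\delta$ with
$\varepsilon\in\{1,-1\}^{n-1}$. By Lemma~\ref{lem:height}, therefore,
$\mathbf w'$ is also a word in $x_1,\dots,x_n$ satisfying \eqref{eq:ball}.

It suffices to show that every nonempty word $\mathbf z$ of this kind begins
with a block, since deleting that block preserves \eqref{eq:ball}. The first
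letter of $\mathbf z$ is $x_1$ or $x_n$, because $\|\delta(x_j)\|=2$ for
$1<j<n$. Suppose that $\mathbf z$ begins with $x_1\cdots x_k$, where
$1\le k<n$. As $e_k\ne0$, another letter $x_j$ follows, and
$\|e_k+e_j-e_{j-1}\|\le1$. This forces $-e_{j-1}$ to cancel $e_k$, that is,
$j=k+1$. In the same way, a prefix $x_n\cdots x_{k+1}$ with $1\le k<n$ is
followed by a letter $x_j$ with $\|-e_k+e_j-e_{j-1}\|\le1$, which forces
$j=k$. Hence $\mathbf z$ begins with $\mathbf a$ or $\mathbf b$.
\end{proof}

\section{Monoids of upper triangular tropical matrices are nonfinitely
based}\label{sec:main}

The following statement contains the main theorem of \cite{CHLS}, in which
$S$ is a monoid and the identities are assumed for all $n$.

\begin{thm}\label{thm:main}
Let $S$ be a semigroup such that $\mathfrak B\in\var S$ and
$S\models\mathbf u_n\approx\mathbf v_n$ for infinitely many $n$. Then $S$
has infinite axiomatic rank, and hence is nonfinitely based.
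\end{thm}

\begin{proof}
Every identity of $S$ holds in $\mathfrak B$. By Lemmas~\ref{lem:height}
and~\ref{lem:blocks}, the identities of $S$ are balanced and condition (i)
of Theorem~\ref{thm:suff} holds for all $n\ge3$. Condition (ii) holds for
infinitely many $n$, because $\alpha(\mathbf u_n)=3$ and
$\alpha(\mathbf v_n)=2$.
\end{proof}

This completes the proof of the main theorem. To apply the method to
matrices we need identities that they satisfy. For
$P,Q\in U_m(\mathbb T)$, write $P\sim_kQ$ if $P_{ij}=Q_{ij}$ whenever
$j-i\le k$. Thus $\sim_0$ means that the diagonals agree, and $\sim_{m-1}$
is equality. For $m=2$ the next lemma is \cite[Theorem 4.2]{Izh}; for the
general case compare \cite{Okn} and \cite[Section 4]{CKKMO}. We include a
proof for completeness.

\begin{lem}\label{lem:matrix}
If $k\ge1$ and $P\sim_{k-1}Q$, then $PQPPQ\sim_kPQQPQ$.
\end{lem}

\begin{proof}
Let $0\le j-i\le k$. The $(i,j)$ entry of a product $C_1\cdots C_5$ in
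$U_m(\mathbb T)$ is the maximum of the weights
$\sum_{r=1}^5(C_r)_{i_{r-1}i_r}$ of the paths
$i=i_0\le i_1\le\dots\le i_5=j$. A path with $i_3-i_2<k$ has the same weight
in our two products. The only other possible path is $(i,i,i,j,j,j)$, with
$j-i=k$. We show that its weight in either product is at most the weight of
some path in the other.

Put $\lambda=P_{ii}=Q_{ii}$ and $\mu=P_{jj}=Q_{jj}$. The weights in question
are $P_{ij}+2\lambda+2\mu$ in $PQPPQ$ and $Q_{ij}+2\lambda+2\mu$ in $PQQPQ$.
Jumping from $i$ to $j$ at the first or fourth factor of $PQQPQ$ gives
weight $P_{ij}+4\mu$ or $P_{ij}+3\lambda+\mu$. Jumping at the second or
fifth factor of $PQPPQ$ gives $Q_{ij}+\lambda+3\mu$ or $Q_{ij}+4\lambda$. In
both cases the earlier jump suffices if $\lambda\le\mu$, and the later one
if $\lambda\ge\mu$.
\end{proof}

\begin{cor}\label{cor:trop}
Let $m\ge2$. Every semigroup $S$ with
$\mathfrak B\in\var S\subseteq\var U_m(\mathbb T)$ has infinite axiomatic
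rank. In particular, $\mathfrak B$, $U_m(\mathbb T)$ and
$U_m(\overline{\mathbb Z})$ are nonfinitely based.
\end{cor}

\begin{proof}
Given $n\ge3$, define words of $L_n$ by $\mathbf s_0=\mathbf a$,
$\mathbf t_0=\mathbf b$ and
\[
\mathbf s_{k+1}=\mathbf s_k\mathbf t_k\mathbf s_k\mathbf s_k\mathbf t_k,
\qquad
\mathbf t_{k+1}=\mathbf s_k\mathbf t_k\mathbf t_k\mathbf s_k\mathbf t_k,
\]
so that $\mathbf s_1=\mathbf u_n$ and $\mathbf t_1=\mathbf v_n$. By
induction, $\alpha(\mathbf s_k)-\alpha(\mathbf t_k)=1$ for all $k$. Under
any assignment $\varphi$ in $U_m(\mathbb T)$, the matrices
$\varphi(\mathbf a)$ and $\varphi(\mathbf b)$ have the same diagonal, so
Lemma~\ref{lem:matrix} gives
$\varphi(\mathbf s_k)\sim_k\varphi(\mathbf t_k)$ for all $k$. Hence
$U_m(\mathbb T)$, and with it $S$, satisfies
$\mathbf s_{m-1}\approx\mathbf t_{m-1}$. This is condition (ii) of
Theorem~\ref{thm:suff}. Lemmas~\ref{lem:height} and~\ref{lem:blocks} supply
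the other hypotheses.

For the last assertion, use the semigroup embedding
\[
B^iA^j\longmapsto\begin{pmatrix}i-j&i+j\\-\infty&j-i\end{pmatrix}
\]
of $\mathfrak B$ into $U_2(\overline{\mathbb Z})$ from \cite{IM}. Padding
with rows and columns of $-\infty$ embeds $U_2(\overline{\mathbb Z})$ into
$U_m(\overline{\mathbb Z})\subseteq U_m(\mathbb T)$.
\end{proof}

Johnson and Kambites \cite{JK} proved that the plactic monoid $\mathbb P_r$
of finite rank $r$ satisfies
$\var U_r(\mathbb T)\subseteq\var\mathbb P_r\subseteq\var U_d(\mathbb T)$,
where $d=\lfloor r^2/4\rfloor+1$. Corollary~\ref{cor:trop} therefore yields
the following.

\begin{cor}
For every $r\ge2$, the plactic monoid $\mathbb P_r$ has infinite axiomatic
rank, and hence is nonfinitely based.
\end{cor}

\end{document}
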